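\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hp}{\widehat{\mathsf{p}}}
\newcommand{\pv}{\mathsf{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

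\begin{document}

\title{Distribution-Free High Dimensional Analysis of Variance\\ with Optimal Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tests of linear hypotheses in multivariate regression when the response has arbitrary dimension and the number of predictors may be proportional to the sample size. We construct a p-value by permuting a projection of the residual Gram matrix. For every exchangeable error distribution, with no condition on moments, dimension or covariance, its type I error exceeds the nominal level by at most a quantity that depends on the design alone. This quantity vanishes when the leverages stay away from one and no observation dominates the hypothesis. Subtracting it from the level gives a test that is valid in finite samples. The robustness has no asymptotic cost. Under $2+\delta$ moments and a further condition on the design, the test has the power of the classical sum of squares test for Gaussian errors with known covariance, uniformly over alternatives and spectra. It attains the exact minimax power whenever the null limit is normal. We also show that the leverage condition cannot be dropped, and that a multiplier bootstrap proposed for this problem is inconsistent.
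\end{abstract}

\section{Introduction}
A basic task in multivariate analysis is to decide whether some predictors affect a vector of responses once other predictors have been accounted for. We consider the model
\begin{align}\label{model}
Y=XB+V,
\end{align}
where $Y\in\R^{n\times d}$ collects the responses, $X\in\R^{n\times p}$ is a fixed design of rank $p<n$, $B\in\R^{p\times d}$ is unknown, and the rows $V_1,\ldots,V_n$ of $V$ are the errors. Given $\mathcal{C}\in\R^{m\times p}$ of rank $m$, the hypotheses of multivariate analysis of variance (MANOVA) are
\begin{align}\label{test}
H_0:\mathcal{C}B=0\enspace\text{versus}\enspace H_1:\mathcal{C}B\neq0.
\end{align}
Let $P_0$ be the orthogonal projection onto $\{Xb:\mathcal{C}b=0\}$ and put $P=X(X^\top X)^{-1}X^\top-P_0$. The classical sum of squares statistic is $Q_n=\tr(Y^\top PY)$.

In genomics and microbiome research $d$ is often far larger than $n$, and little is known about the errors. Practitioners therefore rely on distance based permutation tests \citep{Anderson,Zapala}. These are exact when the null model contains only an intercept. With nuisance covariates one permutes residuals, as in \citet{FL}, and exactness is lost. The asymptotic theory of high dimensional mean tests has instead been built on moment and structural assumptions; see \citet{BS}, \citet{CQ}, \citet{SK} and \citet{LAP}. For two samples, \citet{WX} calibrate a test under arbitrary covariances by randomization.

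The work closest to ours is \citet{LZW}. They showed that the diagonal terms of $Q_n$ can change its null limit, and they removed those terms to obtain a \emph{U} type statistic $U_n$. For independent errors with $2+\delta$ moments and null leverages below $1/2$, they approximated $U_n$ by a Gaussian quadratic form. The law of that form depends on the unknown spectrum of the error covariance. Their feasible test is justified when this law is nearly normal and $p<n/2$. For general spectra they proposed a multiplier bootstrap and left its validity open. They studied power mainly by simulation.

A separate literature asks for regression tests that are valid for all exchangeable errors, and treats a scalar response. The test of \citet{LB} needs $n/p\ge1/\alpha-1$ at level $\alpha$, and that of \citet{WWW} needs $p<n/2$. The test of \citet{Guan} has size at most $2\alpha$; see \citet{LZZ} on the sharpness of the factor two. These methods remove the nuisance effects from several permuted copies of the design at once, which spends degrees of freedom. It is natural to ask whether MANOVA admits a test that needs no distributional assumption, allows any $d$ and any ratio $p/n<1$, and loses no power. We show that it does, under conditions that can be checked from the design.

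The paper makes three contributions. First, Theorem~\ref{size} bounds the type I error of a permutation calibration of $U_n$ simultaneously for all exchangeable errors and all dimensions. It yields a test of level $\alpha$ in finite samples. Second, Theorem~\ref{power} shows that this test matches an oracle which knows that the errors are Gaussian and knows their covariance, whatever the spectrum. Corollary~\ref{minimax} gives exact asymptotic minimaxity. Third, we give two negative results. Proposition~\ref{leverage} shows that no such test exists for some designs with leverages near one. Example~\ref{bootstrap} answers the bootstrap question of \citet{LZW} in the negative.

We use the following notation. For matrices, $\ip{A}{B}=\tr(A^\top B)$, $|A|$ is the Frobenius norm, $\|A\|$ is the operator norm, and $|A|_1$ and $|A|_\infty$ are entrywise norms. We write $\circ$ for the Hadamard product, $D_\theta=\mathrm{diag}(\theta)$, $e_i$ for the coordinate vectors and $\one$ for the vector of ones. For a permutation $\pi$, $h^\pi=(h_{\pi_i\pi_j})$. The letters $\pi$ and $\sigma$ denote independent uniform permutations. The Kolmogorov distance is $\rho(\cdot,\cdot)$, the standard normal distribution function is $\Psi$, and $z_{1-\alpha}=\Psi^{-1}(1-\alpha)$. Constants $C,c>0$ are absolute unless stated otherwise.

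\section{Theoretical results}
Let $M=I_n-P_0$ and define the spaces of symmetric $n\times n$ matrices
\begin{align*}
\cW=\{h:\mathrm{diag}(h)=0,\ h\one=0\},\qquad \mathcal{K}=\{h:\mathrm{diag}(h)=0,\ h=MhM\}.
\end{align*}
The dimension of $\cW$ is $N=n(n-3)/2$. Let $\Pi$ be the orthogonal projection onto $\mathcal{K}$. Within $\{h=MhM\}$, the orthogonal complement of $\mathcal{K}$ consists of the matrices $MD_\theta M$. Hence
\begin{align}\label{Pi}
\Pi(h)=MhM-MD_\theta M,\quad\text{where}\quad(M\circ M)\theta=\mathrm{diag}(MhM).
\end{align}
These are normal equations, so they have a solution even if $M\circ M$ is singular. Put
\begin{align*}
K=\Pi(P),\quad\kappa=\frac{\tr(M)}{n},\quad\eta=\min_iM_{ii},\quad\iota=\max_i\frac{|Ke_i|^2}{|K|^2},\quad\gamma=\|K-P\|.
\end{align*}
Thus $1-\eta$ is the largest leverage in the null model, and $\iota\ge1/n$ is the largest share of one observation in $K$.

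\begin{assumption}\label{A1}
The null model contains an intercept, that is, $M\one=0$. Moreover $\eta>0$ and $K\ne0$.
\end{assumption}

We impose Assumption~\ref{A1} throughout. It gives $\mathcal{K}\subset\cW$. Since $|K|^2=\ip KP$ and $P_{ii}=(P-K)_{ii}\le\gamma$, for $\gamma<1$ we have
\begin{align}\label{design}
m(1-\gamma)\le|K|^2\le m\enspace\text{and}\enspace\iota\le\frac{(\sqrt\gamma+\gamma)^2}{m(1-\gamma)}.
\end{align}

\subsection{Permuting the projected Gram matrix}
Define
\begin{align*}
\hG=\Pi(YY^\top)\enspace\text{and}\enspace U_n=\ip{K}{YY^\top}=\ip K\hG.
\end{align*}
The matrix $K$ is the matrix $P_\theta$ of \citet{LZW}, so $U_n$ is their statistic. Equations of the form \eqref{Pi} also arise in heteroskedastic variance estimation \citep{CJN}.

Let $g$ be the projection of $VV^\top$ onto $\cW$, which is the \emph{U}-centering of \citet{SR}. Under $H_0$ we have $\hG=\Pi(g)$ and $U_n=\ip Kg$. If $g$ were observed, we would use the permutation p-value of \citet{Mantel},
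\begin{align*}
\pv^\circ=\pr_\sigma\bigl(\ip{K}{g^\sigma}\ge U_n\bigr),
\end{align*}
which is valid for all exchangeable errors. However, $\hG$ is not exchangeable, and it is not close to $g$ when $p\asymp n$.

Our construction rests on two facts. If $g$ has no large entries, its permutation law is governed by its Frobenius norm and its large eigenvalues, and $\Pi$ shrinks both by the same factor $\kappa$. If $g$ does have large entries, they remain visible in $\hG$. Accordingly, let
\begin{align*}
\pv_1=\pr_\sigma\bigl(\ip{K}{\hG^\sigma}\ge\kappa U_n\bigr),\qquad
\pv_2=\frac{s^2}{s^2+\eta^2(U_n)_+^2},\qquad s^2=\frac{|K|^2|\hG|^2}{N}.
\end{align*}
By Lemma~\ref{moments} below, $s^2$ is the permutation variance of $\ip K{\hG^\sigma}$. Since $\kappa\ge\eta$, Cantelli's inequality gives $\pv_1\le\pv_2$. Write
\begin{align*}
\chi(h,r)=\Bigl\{\sum_{i,j}(|h_{ij}|-r)_+^2\Bigr\}^{1/2}
\end{align*}
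for the distance from $h$ to the matrices with entries in $[-r,r]$. For $L\ge1$ and $\epsilon>0$, our p-value is
\begin{align}\label{pvalue}
\hp=\begin{cases}\pv_1&\text{on the event }\cE=\{\chi(\hG,L|\hG|/n)\le\epsilon|\hG|\},\\ \pv_2&\text{otherwise},\end{cases}
\end{align}
with $\hp=1$ if $\hG=0$. It does not change when the nuisance coefficients or the scale of $Y$ change.

\subsection{Size under arbitrary exchangeable errors}

\begin{theorem}\label{size}
Let $\omega=\eta^{-8}(\epsilon+L^3\sqrt\iota)$. There is an absolute constant $C_0$ with the following property. Suppose that $H_0$ holds and that $V_1,\ldots,V_n$ are exchangeable. Then, with probability at least $1-C_0\sqrt\omega$,
\begin{align*}
\hp\ge\pv^\circ-C_0\omega^{1/22},\enspace\text{and}\enspace|\hp-\pv^\circ|\le C_0\omega^{1/22}\enspace\text{if $\cE$ occurs}.
\end{align*}
Consequently, with $\Delta_n=2C_0\omega^{1/22}$,
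\begin{align}\label{sizebound}
\pr(\hp\le\alpha)\le\alpha+\Delta_n\quad\text{for all }\alpha\in[0,1].
\end{align}
\end{theorem}

No feature of the error law enters $\Delta_n$, and neither does $d$. From now on we take
\begin{align}\label{tuning}
L=\iota^{-1/8}\enspace\text{and}\enspace\epsilon=1/\log(1/\iota).
\end{align}
Then $\Delta_n\to0$ whenever $\iota\to0$ and $\eta$ stays away from zero. This permits $p/n$ to converge to any number in $[0,1)$, and $m$ to be fixed or proportional to $n$.

\begin{corollary}\label{exact}
The test $\Phi=\mathbb{I}\{\hp\le\alpha-\Delta_n\}$ has level $\alpha$ for every $n$, every $d$ and every exchangeable error distribution.
\end{corollary}

\begin{remark}
The constant $C_0$ can be avoided by maximizing over the unknown matrix, in the spirit of \citet{Dufour}. Let $F_n(t)$ be the supremum over $g\in\cW$ of the probability that $\hp\le t$ when $\hG=\Pi(g^\pi)$. This function depends only on the design, and $F_n(\hp)$ is a valid p-value. The proof of Theorem~\ref{size} gives $F_n(t)\le t+\Delta_n$, so the resulting test is at least as powerful as $\Phi$. We know no fast way to compute $F_n$.\qed
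\end{remark}

The next result shows that some control of the leverages is needed by any method, even if $p/n$ is near $1/2$ and all $P_{ii}$ are small.

\begin{proposition}\label{leverage}
Let $4$ divide $n$. There is a design with an intercept, $p=n/2+1$, $m=1$ and $\max_iP_{ii}=2/n$ for which the following holds. Take any test that has level $\alpha$ for all centered i.i.d.\ errors with finite moments of all orders. For $N(0,\Sigma)$ errors, every $\Sigma$ and every value of $\mathcal{C}B$, the infimum of its power over the nuisance coefficients is at most $4e\alpha$.
\end{proposition}

\subsection{Asymptotic power}
We now consider a sequence of models in which $d,p,m$ and the error law may vary with $n$ in any way.

\begin{assumption}\label{A2}
(i) $\liminf\eta>0$, $\limsup\gamma<1$ and $\iota\to0$. (ii) The $V_i$ are i.i.d.\ with mean zero and covariance $\Sigma\ne0$. With $\varsigma=|\Sigma|$, the moments $\mu_q=\E|V_1^\top V_2/\varsigma|^q$ are bounded for some $q\in(2,3]$.
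\end{assumption}

By \eqref{design}, $\iota\to0$ follows from the other conditions in (i) if $m\to\infty$ or $\gamma\to0$. The moment $\mu_q$ is that of \citet{LZW}. It is bounded, for any $d$, if $V_i$ is a linear image of independent standardized variables with bounded $q$th moments.

Let $S=PXB$ be the signal, and let $Z$ have i.i.d.\ $N(0,\Sigma)$ rows. We compare our test with two oracles. In the model $Y=XB+Z$ with $\Sigma$ known, let $\beta_U(B)$ and $\beta_Q(B)$ be the powers of the exact level $\alpha$ tests that reject for large $U_n$ and for large $Q_n$.

\begin{theorem}\label{power}
Suppose that Assumption~\ref{A2} holds and that $\alpha_n\to\alpha\in(0,1)$.
\begin{enumerate}
\item We have $\sup_B|\pr_B(\hp\le\alpha_n)-\beta_U(B)|\to0$. In particular, the size tends to $\alpha$, and the power tends to one whenever $|S|^2/(\varsigma\sqrt m)\to\infty$.
\item If also $\gamma\to0$, then $\sup_B|\pr_B(\hp\le\alpha_n)-\beta_Q(B)|\to0$.
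\end{enumerate}
\end{theorem}

The theorem applies to $\Phi$, with $\alpha_n=\alpha-\Delta_n$. It places no restriction on the spectrum of $\Sigma$, so the null limit may be normal, chi-squared or a convolution of such laws. When it is normal, no test improves on $\Phi$ in the minimax sense.

\begin{corollary}\label{minimax}
Suppose that Assumption~\ref{A2} holds, $\gamma\to0$ and $\|\Sigma\|/(\varsigma\sqrt m)\to0$. For $\tau>0$ let $\mathcal{B}_\tau=\{B:|PXB|^2\ge\tau\varsigma\sqrt{2m}\}$. Then
\begin{align*}
\inf_{B\in\mathcal{B}_\tau}\E_B\Phi\to\Psi(\tau-z_{1-\alpha}).
\end{align*}
Conversely, for $N(0,\Sigma)$ errors, any tests $\Phi'$ of level $\alpha$ at $B=0$, even ones that use $\Sigma$, satisfy $\limsup\inf_{B\in\mathcal{B}_\tau}\E_B\Phi'\le\Psi(\tau-z_{1-\alpha})$.
\end{corollary}

The converse follows from the classical Gaussian prior argument \citep{IS}. The new point is that a test valid for all exchangeable errors attains the bound.

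\section{Applications}
\subsection{High dimensional MANOVA with many covariates}
The conditions on $\eta$, $\iota$ and $\gamma$ can be computed from $X$. The following proposition gives two settings in which they hold. Its first part is due to \citet{LZW}.

\begin{proposition}\label{designs}
\begin{enumerate}
\item If $\eta>1/2$, then $\gamma\le\max_iP_{ii}/\{\eta(2\eta-1)\}$.
\item Let $X$ consist of an intercept and $p-1$ covariates whose rows are i.i.d.\ nondegenerate Gaussian vectors, independent of $V$. Let $H_0$ set the coefficients of $m$ covariates to zero. If $\limsup p/n<1$ and $m\sqrt{\log n}/n\to0$, then $\eta-\kappa\to0$ and $\gamma\to0$ in probability.
\end{enumerate}
\end{proposition}

Hence, conditionally on $X$, the conclusions of Theorem~\ref{power} hold in the second setting for every limiting ratio $p/n<1$.

\subsection{Distance based regression}
The size bound uses the data only through a symmetric matrix. Let $G$ be any such matrix, for instance $-1/2$ times the squared dissimilarities between subjects. Let the columns of $X_0$ span the null model. Consider the hypothesis that
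\begin{align}\label{dist}
G=G_0+X_0F^\top+FX_0^\top+D,
\end{align}
where $G_0^\pi$ has the same law as $G_0$, while the matrix $F$ and the diagonal matrix $D$ are arbitrary and may depend on $G_0$. Then $\Pi(G)=\Pi(G_0)$. So Theorem~\ref{size} and Corollary~\ref{exact} hold with $\hG=\Pi(G)$, by the same proof. This covers model \eqref{model} with responses in any Hilbert space. It also covers non-Euclidean dissimilarities whenever the nuisance effects have the form \eqref{dist}.

\section{Practical implementation}
The p-value is computed as follows.
\begin{enumerate}
\item Compute $K$ and $\hG$ from \eqref{Pi}, and then $U_n$, $\kappa$, $\eta$ and $\iota$.
\item If $\cE$ fails, report $\pv_2$.
\item Otherwise draw $J$ independent permutations $\sigma_1,\ldots,\sigma_J$ and report
\begin{align*}
(J+1)^{-1}\bigl[1+\#\{j:\ip K{\hG^{\sigma_j}}\ge\kappa U_n\}\bigr].
\end{align*}
\end{enumerate}
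The cost is $O(n^2d+n^3+Jn^2)$. By Chebyshev's inequality, the Monte Carlo step adds at most $CJ^{-1/3}$ to $\Delta_n$.

\begin{remark}
We have not optimized $C_0$ or the exponent in $\Delta_n$, and the correction is too large to be useful at moderate $n$. In practice one would use $\hp$ itself, whose guarantee is that its size is at most $\alpha+o(1)$ uniformly over all exchangeable errors. We report no simulations. Errors whose distribution depends on the covariates are not covered.\qed
\end{remark}

The removal of the diagonal is needed in the calibration, and not only in the statistic.

\begin{example}\label{bootstrap}
The bootstrap of \citet{LZW} draws conditionally i.i.d.\ $N(0,\widehat\Sigma)$ errors, where $\widehat\Sigma$ is the residual covariance matrix. It studentizes $U_n$ by an estimator of $\varsigma$ which, by their Theorem 4.1, is ratio consistent for Gaussian errors with any covariance. Take two samples of equal size, Gaussian errors, $\Sigma=\mathrm{diag}(\sqrt d,1,\ldots,1)$ and $d/n\to\infty$.

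The nonzero eigenvalues of $\widehat\Sigma$ are those of $(\sqrt d\,\xi\xi^\top+\Gamma\Gamma^\top)/(n-2)$, where $\xi\in\R^{n-2}$ and $\Gamma\in\R^{(n-2)\times(d-1)}$ are standard Gaussian. Since $\|\Gamma\Gamma^\top/d-I\|\to0$ in probability,
\begin{align*}
\|\widehat\Sigma\|/|\widehat\Sigma|=O_\pr\bigl(\sqrt{n/d}+n^{-1/2}\bigr).
\end{align*}
The bootstrap statistic is therefore asymptotically standard normal, and its critical value tends to $z_{1-\alpha}$. But $\gamma\to0$ and $\|\Sigma\|/\varsigma\to1/\sqrt2$, so the observed statistic converges to $(\chi_1^2-1)/2+N(0,1/2)$, with independent summands. This law has an exponential right tail. The limiting size thus exceeds $\alpha$ for all small $\alpha$, and its ratio to $\alpha$ diverges as $\alpha\to0$. By Theorem~\ref{power}, the test based on $\hp$ has limiting size $\alpha$ here.\qed
\end{example}

\section{Proofs}
\subsection{Preliminary lemmas}
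We may assume $n\ge8$, since $\omega\ge n^{-1/2}$. Put $A=K/|K|$ and $a_i=|Ae_i|$, so that $\sum_ia_i^2=1$ and $\max_ia_i^2=\iota$. Let $\Gamma$ be an $n\times n$ standard Gaussian matrix. For $h\in\cW$ and for symmetric $h$, respectively, define
\begin{align*}
T(h)=\ip A{h^\sigma}\enspace\text{and}\enspace\cG(h)=n^{-1}\tr(A\Gamma h\Gamma^\top).
\end{align*}
If $h$ is random, the laws of these variables are understood conditionally on $h$. Both are centered and linear in $h$. The law of $\cG(h)$ depends on $h$ only through its spectrum. By Lemma~\ref{moments}(b) and a direct calculation,
\begin{align}\label{L2}
\E T(h)^2=|h|^2/N\le8|h|^2/n^2\enspace\text{and}\enspace\E\cG(h)^2=2|h|^2/n^2.
\end{align}
We compare laws through
\begin{align*}
\dd(\xi,\xi')=\sup_{u\ne0}\frac{|\E e^{\imath u\xi}-\E e^{\imath u\xi'}|}{|u|+|u|^5}\le\E|\xi-\xi'|.
\end{align*}
Suppose that $\xi'$ is a polynomial of degree two in Gaussian variables, with variance at least one. Then $\sup_x\pr(|\xi'-x|\le r)\le C\sqrt r$ \citep{CW}. The smoothing inequality \citep[Chapter V, Theorem 1]{Petrov} gives $\rho(\xi,\xi')\le C\{R^5\dd(\xi,\xi')+R^{-1/2}\}$ for $R\ge1$. Hence
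\begin{align}\label{smooth}
\rho(\xi,\xi')\le C\dd(\xi,\xi')^{1/11}.
\end{align}

The first lemma is classical; see \citet{Hoeffding}, \citet{Mantel} and, for extensions of part (b), \citet{Zhang}.

\begin{lemma}\label{moments}
(a) For any $c\in\R^{n\times n}$, the sum $\sum_ic_{i\pi_i}$ has mean $\one^\top c\one/n$ and variance at most $|c|^2/(n-1)$.

(b) If $h\in\cW$ and $w$ is symmetric, then $\E\ip w{h^\pi}=0$ and $\E\ip w{h^\pi}^2\le|w|^2|h|^2/N$, with equality if $w\in\cW$.

(c) If $w$ and $h$ are symmetric with zero diagonals, then $\ip w{h^\pi}$ has mean $(\one^\top w\one)(\one^\top h\one)/\{n(n-1)\}$ and variance at most $C(|w|^2|h|^2/n^2+|w\one|^2|h\one|^2/n^3)$.

(d) For $h$ as in (c), the projection $h_\cW$ of $h$ onto $\cW$ satisfies $|h_\cW|_\infty\le6|h|_\infty$.
\end{lemma}

\begin{proof}
Part (a) is Hoeffding's variance formula. In (b) we may project $w$ onto $\cW$. Classify the products $w_{ij}w_{kl}$ by the number of common indices and use the zero row sums. The second moment equals $|w|^2|h|^2\{2/(n)_2+4/(n)_3+4/(n)_4\}=|w|^2|h|^2/N$, where $(n)_k$ is the falling factorial. For $i\ne j$,
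\begin{align*}
(h_\cW)_{ij}=h_{ij}-\frac{(h\one)_i+(h\one)_j}{n-2}+\frac{\one^\top h\one}{(n-1)(n-2)},
\end{align*}
which gives (d). It also shows that $\ip w{h^\pi}$ is a constant plus $\ip{w_\cW}{h_\cW^\pi}+2(n-2)^{-1}\sum_ix_iy_{\pi_i}$, where $x$ and $y$ are the centered versions of $w\one$ and $h\one$. So (c) follows from (a) and (b).
\end{proof}

The next lemma says that, when tested against a matrix permuted together with $g$, the projection acts like multiplication by the diagonal of $M$. It holds for every $g$, however heavy its entries. It is related to freeness over the diagonal \citep{Au}.

\begin{lemma}\label{diagonal}
Let $g\in\cW$ and let $w$ be symmetric with zero diagonal. Then
\begin{align}
\E|Mg^\pi M-\Pi(g^\pi)|^2&\le8|g|^2/n,\label{d1}\\
\E\Bigl|\ip{w^\pi}{\Pi(g^\pi)}-\sum_{i,j}M_{ii}M_{jj}w^\pi_{ij}g^\pi_{ij}\Bigr|&\le C|w||g|/\sqrt n.\label{d2}
\end{align}
The bound \eqref{d2} also holds with $Mg^\pi M$ in place of $\Pi(g^\pi)$.
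\end{lemma}

\begin{proof}
By \eqref{Pi}, $Mg^\pi M-\Pi(g^\pi)$ is the projection of $g^\pi$ onto a fixed space of dimension at most $n$. Lemma~\ref{moments}(b), applied to an orthonormal basis of that space, gives \eqref{d1}. It now suffices to prove \eqref{d2} for $Mg^\pi M$.

Write $M=D+M'$ with $D$ the diagonal part, so that $\|D\|\le1$ and $\|M'\|\le1$. The difference to be bounded is $2f(D)+f(M')$, where
\begin{align*}
f(H)=\tr(w^\pi M'g^\pi H)=\sum_{i,j,k,l}w^\pi_{ji}M'_{ik}g^\pi_{kl}H_{lj}.
\end{align*}
In $f(D)$ we have $l=j$, and the nonzero terms have $i,j,k$ distinct. In $f(M')$ the only possible coincidences are $j=k$ and $i=l$. The terms with a coincidence add up to
\begin{align*}
2\sum_k(w^\pi M')_{kk}(g^\pi M')_{kk}-\sum_{i,k}M_{ik}'^2w^\pi_{ik}g^\pi_{ik}.
\end{align*}
Here $\sum_k(w^\pi M')_{kk}^2\le|w|^2$, and $\E(g^\pi M')_{kk}^2\le|g|^2/N$ by Lemma~\ref{moments}(b). Also $|M'|^2\le n$ and $\E|w^\pi_{ik}g^\pi_{ik}|\le|w||g|/\{n(n-1)\}$. So these terms contribute at most $C|w||g|/\sqrt n$.

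For the terms with distinct indices we use decoupling. Choose disjoint sets $I_1,\ldots,I_4$ of size $\ell=\lfloor n/4\rfloor$ uniformly at random. Keep the terms with $i\in I_1$, $j\in I_2$, $l\in I_3$ and $k\in I_4$, replacing $I_3$ by $I_2$ when $H=D$. Every term is kept with the same probability, which is at least $c$. It therefore suffices to bound the restricted sum for fixed sets. That sum is $\sum_{k\in I_4}c_{k\pi_k}$, where
\begin{align*}
c_{kb}=\sum_{i\in I_1}\sum_{j\in I_2}\sum_{l\in I_3}M'_{ki}w_{\pi_i\pi_j}H_{jl}g_{\pi_lb}\qquad(k\in I_4,\ b\in\pi(I_4)).
\end{align*}
Condition on $\pi$ outside $I_4$. The matrix $c$ is then fixed and $|c|\le|w||g|$. By Lemma~\ref{moments}(a), the conditional variance is at most $|w|^2|g|^2/(\ell-1)$, and the conditional mean is at most $\ell^{-1/2}|w||g\one_{\pi(I_4)}|$ in absolute value. Finally $\E|g\one_{\pi(I_4)}|^2\le|g|^2$, by Lemma~\ref{moments}(a) and $g\one=0$.
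\end{proof}

We next need a Gaussian approximation that is uniform in the spectrum. Limit laws for double-indexed permutation statistics were obtained by \citet{Zhao} and \citet{SDH}, among others. Our proof combines exchangeable pairs with Gaussian interpolation, as in \citet{CM} and \citet{Rollin}.

\begin{lemma}\label{invariance}
For $h\in\cW$ and $r\ge1$, we have $\dd\{T(h),\cG(h)\}\le C\{r^3\sqrt\iota+\chi(h,r)/n\}$.
\end{lemma}

\begin{proof}
Clip the entries of $h$ at $\pm r$ and project onto $\cW$. By \eqref{L2} and Lemma~\ref{moments}(d), we may assume that $|h|_\infty\le6r$ and prove the bound $Cr^3\sqrt\iota$.

Let $\Lambda=\sqrt n(\mathbb{I}\{\sigma_i=b\})_{i,b}$ and $\Lambda_t=\sqrt t\Lambda+\sqrt{1-t}\,\Gamma$. Put $Q=\tr(A\Lambda_th\Lambda_t^\top)/n$ and $\varphi(t)=\E e^{\imath uQ}$. Then $Q=\cG(h)$ at $t=0$ and $Q=T(h)$ at $t=1$. Define $x_{ik}=n^{-1/2}(A\Lambda_th)_{i\sigma_k}$. The matrix $x$ has zero row and column sums. Gaussian integration by parts and $\tr A=0$ give, for $0<t<1$,
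\begin{align}\label{deriv}
\varphi'(t)=\imath ut^{-1/2}\E\{\tr(x)e^{\imath uQ}\}+2u^2n^{-1}\E(|x|^2e^{\imath uQ}).
\end{align}

We first show that
\begin{align}\label{xmom}
\E x_{ik}^4\le Cr^4a_i^4\enspace\text{and}\enspace\E(\tr x)^2\le Cr^2.
\end{align}
Given $\sigma$, the Gaussian part of $x_{ik}$ has variance at most $Cr^2a_i^2$. The other part is $\sqrt t\sum_{j\ne k}A_{ij}h_{\sigma_j\sigma_k}$. Expand its fourth power and group the terms by the coincidence pattern of the four indices. The expected product of entries of $h$ depends only on the pattern and is at most $Cr^4$. The sum of products of entries of $A$ over a pattern is a fixed polynomial in the power sums $\sum_{j\ne k}A_{ij}^v$, homogeneous of degree four in $A$. Each power sum is at most $a_i^v$ in absolute value; for $v=1$ it equals $-A_{ik}$. This proves the first bound. For the second, $\tr x$ is $\sqrt t\,T(h)$ plus a centered Gaussian variable of conditional variance at most $|Ah^\sigma|^2/n$. The expectation of this variance is at most $Cr^2$ by the bound just proved.

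Now fix $i,k$ and interchange $\sigma_i$ and $\sigma_k$, which preserves the law of $(\sigma,\Gamma)$. The interchange adds $-\sqrt n(e_i-e_k)(e_{\sigma_i}-e_{\sigma_k})^\top$ to $\Lambda$. It therefore adds $2\sqrt t\zeta_{ik}$ to $Q$, where
\begin{align*}
\zeta_{ik}=\xi_{ik}+2\sqrt tA_{ik}h_{\sigma_i\sigma_k},\qquad\xi_{ik}=x_{ik}+x_{ki}-x_{ii}-x_{kk}.
\end{align*}
Being an involution, it changes the sign of $\zeta_{ik}$. It maps $(x_{ii},x_{kk},x_{ik},x_{ki})$ to $(x_{ik},x_{ki},x_{ii},x_{kk})$ up to errors $O(r|A_{ik}|)$. Put $R_{ik}=|x_{ii}|+|x_{kk}|+|x_{ik}|+|x_{ki}|+r|A_{ik}|$. By \eqref{xmom} and $\iota\ge1/n$,
\begin{align}\label{Rsum}
\frac1n\sum_{i,k}\E R_{ik}^3\le Cr^3\sqrt\iota\enspace\text{and}\enspace\frac1n\sum_{i,k}r|A_{ik}|\E R_{ik}\le Cr^2\sqrt\iota.
\end{align}
The interchange gives
\begin{align*}
\E(\zeta_{ik}e^{\imath uQ})=\tfrac12\E\{\zeta_{ik}e^{\imath uQ}(1-e^{2\imath u\sqrt t\zeta_{ik}})\}=-\imath u\sqrt t\,\E(\zeta_{ik}^2e^{\imath uQ})+O(u^2t\,\E R_{ik}^3).
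\end{align*}
Sum over $i,k$, using $\sum\zeta_{ik}=-2n\,\tr x+2\sqrt t\,T(h)$ and $|\zeta_{ik}^2-\xi_{ik}^2|\le Cr|A_{ik}|R_{ik}$. With $b=(|u|+|u|^3)r^3\sqrt\iota$, equations \eqref{deriv} and \eqref{Rsum} yield
\begin{align*}
\varphi'(t)=-u^2\E\Bigl\{\Bigl(\frac1{2n}\sum_{i,k}\xi_{ik}^2-\frac{2|x|^2}n\Bigr)e^{\imath uQ}\Bigr\}+O(b).
\end{align*}
Because the row and column sums of $x$ vanish,
\begin{align*}
\frac1{2n}\sum_{i,k}\xi_{ik}^2-\frac{2|x|^2}n=\frac1n\sum_{i,k}\bigl(x_{ii}^2+x_{ik}x_{ki}-x_{ik}^2-x_{ii}x_{kk}\bigr)+\frac{2(\tr x)^2}n.
\end{align*}
The interchange maps $x_{ii}^2+x_{ik}x_{ki}$ to $x_{ik}^2+x_{ii}x_{kk}+O(r|A_{ik}|R_{ik})$, and it changes $e^{\imath uQ}$ by $O(|u|R_{ik})$. So the $(i,k)$ summand, multiplied by $e^{\imath uQ}$, has expectation $O(r|A_{ik}|\E R_{ik}+|u|\E R_{ik}^3)$. By \eqref{xmom} and \eqref{Rsum}, $|\varphi'(t)|\le Cb$. Integration over $t$ completes the proof.
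\end{proof}

The last lemma justifies the factor $\kappa$.

\begin{lemma}\label{compress}
If $h\in\cW$, $|h|\le n$ and $|h|_\infty\le r$ with $r\ge1$, then
\begin{align*}
\E_\pi\,\dd\{\cG(h),\cG(Mh^\pi M/\kappa)\}\le Cr^2\kappa^{-4}n^{-1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Put $a=h^\pi/n$, $b=MaM/\kappa$ and $H=M/\kappa-I$. Let $\delta_1=\bigl||a|^2-|b|^2\bigr|$ and $\delta_2=|aHa|$. We claim that
\begin{align}\label{deltas}
\E\delta_1\le Cr^2\kappa^{-2}n^{-1/2}\enspace\text{and}\enspace\E\delta_2\le Cr^2\kappa^{-1}n^{-1/2}.
\end{align}
By Lemma~\ref{diagonal}, $\kappa^2|b|^2=\ip a{MaM}$ is within $Cn^{-1/2}$ of $\sum_{i\ne j}M_{ii}M_{jj}a_{ij}^2$ in mean. By Lemma~\ref{moments}(c), this sum has mean $\kappa^2|a|^2+O(1/n)$ and variance at most $Cr^4/n$. This gives the first bound.

Up to a permutation of rows and columns, $n^2\kappa\,aHa$ has $(k,l)$ entry
\begin{align*}
\sum_i(M_{ii}-\kappa)h_{k\pi_i}h_{l\pi_i}+\sum_{i\ne j}M_{ij}h_{k\pi_i}h_{l\pi_j}.
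\end{align*}
The first sum has mean zero and variance at most $2nr^4$ by Lemma~\ref{moments}(a). Apply Lemma~\ref{moments}(c) to the second. The off-diagonal part of $M$ has squared norm at most $n$ and row sums in $[-1,0]$. The off-diagonal part of $(h_{ki}h_{lj}+h_{kj}h_{li})_{i,j}/2$ has entries and row sums bounded by $r^2$. So the second sum has second moment at most $Cnr^4$, and \eqref{deltas} follows.

Let $\psi(y)=-\frac12\log(1-2\imath y)-\imath y$. Then $\E e^{\imath u\cG(h)}=\exp\{\sum_j\tr\,\psi(u\lambda_ja)\}$, where $\lambda_j$ are the eigenvalues of $A$. The same formula with $b$ holds for $\cG(Mh^\pi M/\kappa)$. Put $f(v)=\tr\,\psi(va)-\tr\,\psi(vb)$, $z=2\imath v$ and $R_y=(I-zy)^{-1}$. Then
\begin{align*}
f'(v)=-2v(|a|^2-|b|^2)-4\imath v^2\{\tr(a^3R_a)-\tr(b^3R_b)\}.
\end{align*}
The matrix $y=Ma/\kappa=a+Ha$ has the same eigenvalues as $b$. Since $a$ and $b$ are symmetric, $\|R_a\|\le1$ and $\|R_b\|\le1$. Also $R_y=I+zR_by$, so $\|R_y\|\le1+|z|/\kappa$. We have
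\begin{align*}
y^3R_y-a^3R_a=(Hay^2+aHay+a^2Ha)R_y+za^3R_aHaR_y,
\end{align*}
and $\tr(Hay^2R_y)=\kappa^{-1}\tr(aHa\,yR_yM)$. Each of the four traces thus contains the factor $aHa$ and one further factor $a$ or $y$. As $|a|\le1$ and $|y|\le1/\kappa$, their sum is at most $C\delta_2\kappa^{-3}(1+v^2)$ in modulus. Hence $|f(v)|\le v^2\delta_1+C\delta_2\kappa^{-3}(|v|^3+|v|^5)$. Sum over $v=u\lambda_j$, and use $\sum_j\lambda_j^2=1$ and $\mathrm{Re}\,\psi\le0$. The distance $\dd$ is at most $C(\delta_1+\kappa^{-3}\delta_2)$, and \eqref{deltas} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{size}}
The main step concerns a fixed matrix.

\begin{proposition}\label{fixed}
Let $g\in\cW$, $|g|=n$, $\hG=\Pi(g^\pi)$ and $\omega\le1$. Outside an event of probability at most $C\sqrt\omega$, the following hold.

(a) $|\hG|^2\ge\eta^2n^2(1-\sqrt\omega)$.

(b) If $\cE$ occurs, then $\rho\{T(g),\cG(g)\}+\rho\{T(\hG/\kappa),\cG(g)\}\le C\omega^{1/22}$.
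\end{proposition}

\begin{proof}
Note that $|\hG|\le n$, and that $\epsilon$ and $n^{-1/2}$ are at most $\eta^8\omega$. Since $|\hG|^2=\ip{g^\pi}\hG$, part (a) follows from \eqref{d2} with $w=g$ and Markov's inequality.

For (b), put $r=L/\eta^2$ and $w_{ij}=\mathrm{sign}(g_{ij})(|g_{ij}|-r)_+$. Then $|w|=\chi(g,r)$ and $w_{ij}g_{ij}=w_{ij}^2+r|w_{ij}|$. By \eqref{d2},
\begin{align*}
\ip{w^\pi}\hG\ge\eta^2|w|^2+L|w|_1-R,\enspace\text{where $R\ge0$ and }\E R\le C|w|\sqrt n.
\end{align*}
On $\cE$, the matrix $\hG$ lies within $\epsilon n$ of a matrix with entries in $[-L,L]$. Hence $\ip{w^\pi}\hG\le L|w|_1+\epsilon n|w|$, and so $R\ge|w|(\eta^2|w|-\epsilon n)$ on $\cE$. If $|w|>2\eta n\sqrt\omega$, this forces $R\ge\eta^3n|w|\sqrt\omega$. Then $\pr(\cE)\le C\sqrt\omega$ and there is nothing more to prove.

Suppose now that $|w|\le2\eta n\sqrt\omega$. Lemma~\ref{invariance} gives $\dd\{T(g),\cG(g)\}\le C\sqrt\omega$. On $\cE$ we have $\chi(\hG/\kappa,L/\eta)\le\epsilon n/\eta$, so the same lemma gives $\dd\{T(\hG/\kappa),\cG(\hG/\kappa)\}\le C\omega$.

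It remains to compare the two Gaussian forms. Let $h$ be the projection of $g-w$ onto $\cW$. Then $|h|\le n$, $|h|_\infty\le6r$ and $|g-h|\le|w|$. By \eqref{L2},
\begin{align*}
\dd\{\cG(g),\cG(\hG/\kappa)\}\le\frac{C|w|}{\kappa n}+\dd\{\cG(h),\cG(Mh^\pi M/\kappa)\}+\frac{C|Mh^\pi M-\Pi(h^\pi)|}{\kappa n}.
\end{align*}
The first term is at most $C\sqrt\omega$. By Lemma~\ref{compress} and \eqref{d1}, the other two have expectation at most $CL^2\eta^{-8}n^{-1/2}\le C\omega$. They are therefore at most $\sqrt\omega$ outside an event of probability $C\sqrt\omega$. Since $\cG(g)$ has variance two, (b) follows from \eqref{smooth}.
\end{proof}

We now prove the theorem. We may assume $\omega\le1$. By exchangeability we may permute the errors by an independent uniform $\pi$ and condition on the unpermuted errors. Then $\hG=\Pi(g^\pi)$ for a fixed $g\in\cW$. If $g=0$, then $\hp=1=\pv^\circ$. Otherwise rescale so that $|g|=n$, and work outside the exceptional event of Proposition~\ref{fixed}.

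The numbers $\pv_1$ and $\pv^\circ$ are the upper tail probabilities of $T(\hG/\kappa)$ and $T(g)$ at the same point $U_n/|K|$. So on $\cE$ they differ by at most $C\omega^{1/22}$. Off $\cE$, put $v=|K|^2|g|^2/N$. Part (a) gives $s^2/\eta^2\ge(1-\sqrt\omega)v$. By Cantelli's inequality,
\begin{align*}
\pv_2\ge(1-\sqrt\omega)\frac{v}{v+(U_n)_+^2}\ge\pv^\circ-\sqrt\omega.
\end{align*}
This proves the first assertion. Since $\pr(\pv^\circ\le t)\le t$ for all $t\ge0$, it implies \eqref{sizebound}, and Corollary~\ref{exact} follows.\qed

\subsection{Proof of Theorem~\ref{power}}
Rescale so that $\varsigma=1$. In this proof, constants may depend on the bounds in Assumption~\ref{A2}. It suffices to consider an arbitrary sequence of matrices $B$. Passing to a subsequence, we may assume that $|S|^2/\sqrt m$ either diverges or is bounded.

Let $H$ be $VV^\top$ with its diagonal set to zero, and put $\hG_0=\Pi(H)$. The entries $H_{ij}$, $i<j$, are uncorrelated with mean zero and unit variance. So the projection of $H$ onto a fixed space of dimension $k$ has expected squared norm at most $2k$. Also $MY=S+MV$ and $\E|SV^\top|^2\le n|S|^2$. It follows that
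\begin{align}\label{close}
|H-g|+|MHM-\hG_0|=O_\pr(\sqrt n),\qquad|\hG-\hG_0|=O_\pr(\sqrt n|S|+|S|^2).
\end{align}
Furthermore,
\begin{align}\label{Udec}
U_n=\ip KH+2\ip{KS}V+\ip K{SS^\top}.
\end{align}
The first two terms are centered, with variances at most $2m$ and $16|S|^2$. The third is at least $(1-\gamma)|S|^2$.

\medskip\noindent\emph{Step 1: strong signals.} Suppose $|S|^2/\sqrt m\to\infty$. Then $U_n\ge c|S|^2$ with probability tending to one. By \eqref{close}, $s=O_\pr\{\sqrt m(1+|S|/\sqrt n+|S|^2/n)\}=o_\pr(|S|^2)$. Hence $\hp\le\pv_2\to0$ in probability. Chebyshev's inequality shows that $\beta_U$ and $\beta_Q$ also tend to one.

From now on $|S|^2\le C\sqrt m$, so that $|\hG-\hG_0|=O_\pr(n^{3/4})$.

\medskip\noindent\emph{Step 2: the spectrum of $g$.} We claim that
\begin{align}\label{traces}
\tr\{(g/n)^k\}-\tr(\Sigma^k)\to0\enspace\text{in probability, for each }k\ge2.
\end{align}
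By \eqref{close} we may replace $g$ by $H$. The integral operator with kernel $x^\top y$, under the law of $V_1$, has the same nonzero eigenvalues as $\Sigma$. Clip this kernel at $\pm R$. The change in $L^2$ is at most $(\mu_qR^{2-q})^{1/2}$. For $k\ge2$, the map $h\mapsto\tr(h^k)$ is Lipschitz on Hilbert--Schmidt balls. So clipping changes both traces by $O_\pr(R^{1-q/2})$. For the clipped kernel, the empirical trace is within $O(R^k/n)$ of a bounded \emph{U}-statistic of order $k$ whose mean is the trace of the $k$th power of the clipped operator. Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{traces}. In particular, $|g|/n\to1$.

Let $\cG_\Sigma=\tr(Z^\top AZ)$. The $k$th cumulants of $\cG(g)$ and $\cG_\Sigma$ are $2^{k-1}(k-1)!\,\tr(A^k)$ times the two traces in \eqref{traces}. Subsequential limits of $\cG_\Sigma$ have exponential tails and are determined by their moments. The method of moments and the bound of \citet{CW} give $\rho\{\cG(g),\cG_\Sigma\}\to0$ in probability.

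\medskip\noindent\emph{Step 3: the calibration.} By Proposition~\ref{fixed}(a), $|\hG_0|$ and $|\hG|$ exceed $\eta n/2$ with probability tending to one. We have $(MHM)_{ij}=\sum_{k\ne l}M_{ik}M_{jl}H_{kl}$, and the squared coefficients sum to at most one. Two applications of Burkholder's inequality give $\E|(MHM)_{ij}|^q\le C$. Thus $\E\chi(MHM,L\eta/2)^2\le Cn^2L^{2-q}$. The function $\chi(\cdot,r)$ is 1-Lipschitz, so
\begin{align*}
\chi(\hG,L|\hG|/n)/|\hG|=O_\pr(L^{1-q/2}+n^{-1/4})=o_\pr(\epsilon)
\end{align*}
by \eqref{tuning}. The same holds for $\hG_0$. Hence $\pr(\cE)\to1$, and Proposition~\ref{fixed}(b) applies to $\hG_0$. By \eqref{L2}, $T(\hG/\kappa)-T(\hG_0/\kappa)$ is $o_\pr(1)$. Together with Step 2, this gives
\begin{align}\label{calib}
\hp=\bar F(U_n/|K|)+o_\pr(1),\enspace\text{where}\enspace\bar F(x)=\pr(\cG_\Sigma\ge x).
\end{align}

\medskip\noindent\emph{Step 4: the statistic.} We use Lindeberg's replacement argument, as \citet{LZW} do under $H_0$. Let $b=AS$, with rows $b_i$. Then $|b|^2\le Cm^{-1/2}$ and $|b_i|^2\le\iota|S|^2$, so $\sum_i|b_i|^q\le C\iota^{q/2-1}$. Fix $\lambda>0$, and project each $b_i$ onto the eigenvectors of $\Sigma$ with eigenvalue at least $\lambda$. This changes $\ip bV$ and $\ip bZ$ by at most $C\sqrt\lambda$ in $L^2$. For $x$ in that eigenspace, $x^\top V_1=\E(H_{12}\,V_2^\top\Sigma^{-1}x\mid V_1)$. By the Cauchy--Schwarz and Jensen inequalities, $\E|x^\top V_1|^q\le\mu_q\lambda^{-q/2}|x|^q$.

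The variable $\ip AH+2\ip bV$ is affine in each $V_i$. Replace the $V_i$ by the rows $Z_i$ of $Z$ one at a time. The terms of first and second order cancel. We have $\E|V_1^\top Z_2|^q\le C\E(V_1^\top\Sigma V_1)^{q/2}\le C\mu_q$ and $\E|Z_1^\top Z_2|^q\le C$. So Burkholder's inequality bounds the total change in the characteristic function at $u$ by
\begin{align*}
C|u|^q\sum_i(a_i^q+\lambda^{-q/2}|b_i|^q)\le C|u|^q(1+\lambda^{-q/2})\iota^{q/2-1}\to0.
\end{align*}
Let $\lambda\to0$, and write $U_n^Z$ for \eqref{Udec} with $Z$ in place of $V$. The variables $U_n/|K|$ and $U_n^Z/|K|$ are tight, and the latter is a Gaussian polynomial with variance at least two. Hence $\rho(U_n,U_n^Z)\to0$.

Along a further subsequence, $\cG_\Sigma$ converges in law to a sum of a normal variable and independent weighted centered chi-squared variables, with total variance two. Such a law is continuous and its support is an interval. So the upper quantiles of $\cG_\Sigma$ at levels $\alpha+o(1)$ all have the same limit. Part 1 now follows from \eqref{calib}.

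For part 2, note that $|P-K|^2=\ip{P-K}P\le m\gamma$. Under Gaussian errors, $Q_n-m\,\tr(\Sigma)-U_n$ has mean $O(\gamma|S|^2)$ and variance at most $2m\gamma+4\gamma^2|S|^2$. It is therefore $o_\pr(\sqrt m)$, both at $S$ and under $H_0$. The same quantile argument gives $\beta_Q-\beta_U\to0$.\qed

\subsection{Proofs of the remaining results}
\begin{proof}[Proof of Corollary~\ref{minimax}]
Suppose that the errors are Gaussian and $|S|^2=O(\varsigma\sqrt m)$. Then $2\ip SZ$ has variance at most $4\|\Sigma\||S|^2=o(m\varsigma^2)$, and $\{|PZ|^2-m\,\tr(\Sigma)\}/(\varsigma\sqrt{2m})\Rightarrow N(0,1)$. So $\beta_Q(B)-\Psi\{|S|^2/(\varsigma\sqrt{2m})-z_{1-\alpha}\}\to0$ uniformly in $B$. Theorem~\ref{power} gives the first claim.

For the converse fix $\tau'>\tau$. Let $XB=O\Theta$, where the columns of $O$ are an orthonormal basis of the range of $P$. Let $\Theta$ have i.i.d.\ $N(0,t\Sigma^2)$ rows, with $t=\tau'\sqrt2/(\varsigma\sqrt m)$. Then $\E|\Theta|^2=\tau'\varsigma\sqrt{2m}$ and $\var(|\Theta|^2)=o(m\varsigma^2)$, so the prior mass of $\mathcal{B}_\tau$ tends to one. Put $t_k=t\lambda_k(\Sigma)$. Under $B=0$, the log likelihood ratio of the mixture is distributed as
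\begin{align*}
\frac12\sum_{j=1}^m\sum_{k=1}^d\Bigl\{\frac{t_k\xi_{jk}^2}{1+t_k}-\log(1+t_k)\Bigr\},
\end{align*}
with independent standard normal $\xi_{jk}$. Since $\max_kt_k\to0$ and $m\sum_kt_k^2=2\tau'^2$, it converges to $N(-\tau'^2/2,\tau'^2)$. By the Neyman--Pearson lemma and Le Cam's third lemma, the average power is at most $\Psi(\tau'-z_{1-\alpha})+o(1)$. Let $\tau'\downarrow\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{leverage}]
Write $n=4k$ and $a=(\one_k^\top,-\one_k^\top,0^\top)^\top/\sqrt{2k}$. Let the null model $\mathcal{X}_0$ be spanned by $\one$ and by the vectors that are supported on the first $2k$ coordinates and orthogonal to $a$. Test the coefficient $\mu\in\R^d$ of the further column $a$. Then $P=aa^\top$.

Given $\mu$, consider the null errors $V_i=Z_i+(\xi_i-1/n)\sqrt{2k}\,\mu$, where the $\xi_i$ are independent Bernoulli variables with mean $1/n$. With probability at least $1/(4e)$, exactly one $\xi_i$ equals one and its index satisfies $i\le k$. In that case $V=Z+a\mu^\top+F_i$, where the columns of the fixed matrix $F_i$ lie in $\mathcal{X}_0$, because $\sqrt{2k}\,e_i-a\in\mathcal{X}_0$. Let $F$ have independent $N(0,R^2P_0)$ columns. The total variation distance between $F$ and $F+F_i$ tends to zero as $R\to\infty$. For a test $\Phi'$ as in the statement,
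\begin{align*}
\alpha\ge\E\Phi'(F+V)\ge(4e)^{-1}\E\Phi'(F+a\mu^\top+Z)-o(1).
\end{align*}
The last expectation is an average over nuisance coefficients of the power at $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{designs}]
By \eqref{Pi}, $\gamma\le|\theta|_\infty$, where $(M\circ M)\theta=\mathrm{diag}(P)$. Part 1 follows from diagonal dominance, since $M_{ii}^2-\sum_{j\ne i}M_{ij}^2=M_{ii}(2M_{ii}-1)$.

In part 2, the ranges of $M$ and $P$ are uniformly distributed subspaces of $\one^\perp$, of dimensions $\nu=n-p+m$ and $m$. For a fixed unit vector $x\perp\one$, the variables $x^\top Mx$ and $x^\top Px$ have beta distributions. Their tail bounds, polarization and a union bound give
\begin{align*}
|M-\kappa I|_\infty=O_\pr\bigl(\sqrt{\log n/n}\bigr)\enspace\text{and}\enspace\max_iP_{ii}=O_\pr\{(m+\log n)/n\}.
\end{align*}
We may represent $M$ as the projection onto the columns of $\Gamma=\Gamma_0-\one\bar y^\top$, where $\Gamma_0$ is an $n\times\nu$ standard Gaussian matrix and $\bar y$ is the mean of its rows. For every $x\in\R^n$,
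\begin{align*}
x^\top(M\circ M)x=|MD_xM|^2\ge|\Gamma^\top D_x\Gamma|^2/\|\Gamma\|^4.
\end{align*}
With probability tending to one, $\|\Gamma\|^2\le\|\Gamma_0\|^2\le5n$ and $|\bar y|\le2$. Then $|\Gamma^\top D_x\Gamma-\Gamma_0^\top D_x\Gamma_0|\le C\sqrt n|x|$. Theorem 2.1 of \citet{EK}, applied to the kernel $t\mapsto t^2$, states that
\begin{align*}
\bigl\|\nu^{-2}(\Gamma_0\Gamma_0^\top)\circ(\Gamma_0\Gamma_0^\top)-I-\nu^{-1}\one\one^\top\bigr\|\to0
\end{align*}
in probability when $n\asymp\nu$. Hence $|\Gamma_0^\top D_x\Gamma_0|\ge\{1-o_\pr(1)\}\nu|x|$ uniformly in $x$, and the smallest eigenvalue of $M\circ M$ stays away from zero. Therefore $|\theta|=O_\pr(\sqrt n\max_iP_{ii})$. The $i$th equation for $\theta$ gives
\begin{align*}
M_{ii}^2|\theta_i|\le P_{ii}+|\theta|\max_{j\ne i}|M_{ij}|.
\end{align*}
It follows that $\gamma=O_\pr\{(m+\log n)\sqrt{\log n}/n\}$, which tends to zero.
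\end{proof}

\end{document}
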